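# T-odd Wigner distributions at all skewness and one-sided diffraction in boost-invariant longitudinal position space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sivers and Boer-Mulders Wigner distributions in the longitudinal position $\sigma$, conjugate to the skewness $\xi$, have so far been computed from the DGLAP region at a fixed scale. We remove both restrictions. In the covariant scalar diquark model we obtain the complete $O(\alpha_s)$ T-odd quark GTMDs at all skewness, including the ERBL region. At this order the leading singularity of the full GTMD at $x=\xi$ is $\ln(x-\xi+i\eta0)$, where $\eta=\pm1$ is the direction of the gauge link. Independently of the model, we solve the QCD scale evolution in $\sigma$-space as a one-sided convolution with a Bessel kernel. For an input with the crossover behavior found in the model, the leading diffraction fringes lie entirely on the side $\eta\sigma>0$. Up to a logarithm they decay as $|\sigma|^{a-1}$, where $a$ is the integrated cusp anomalous dimension. The T-odd distributions then become as large as their T-even partners at large $|\sigma|$.

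## I. INTRODUCTION

Wigner distributions (WDs) describe partons jointly in position and momentum [1,2]. They are Fourier transforms of generalized transverse momentum distributions (GTMDs) [3]. Each GTMD has a T-even part and a T-odd part, and the latter changes sign when the gauge link is reversed. The T-odd parts of $F_{1,2}$ and $H_{1,1}$ generalize the Sivers and Boer-Mulders functions.

A Fourier transform in $\xi$ leads to a boost-invariant longitudinal coordinate $\sigma$ [4,5]. Diffraction patterns in this variable were found in Compton amplitudes [4], and $\sigma$-space WDs have since been computed in several models [6–9]. Maji [10] extended this program to the T-odd sector by attaching one-gluon phases [11,12] to holographic quark-diquark wave functions. That work covers the DGLAP region $\xi<x$ and reports a pattern that becomes asymmetric in $\sigma$ at small $-t$.

Less is known in the ERBL region $|\xi|>x$, which is probed by the exclusive double Drell-Yan process [13]. The T-even diquark-model GTMDs are known there [3]. A one-gluon calculation for the pion found T-odd GTMDs in the DGLAP region only [14]. Bertone, Echevarria, del Rio and Rodini [15], building on Ref. [16], computed the one-loop matching onto generalized parton distributions (GPDs) at small transverse separation. They showed that evolution mixes T-even and T-odd parts in the ERBL region. To our knowledge, neither the T-odd ERBL contribution nor evolution has been included in $\sigma$-space.

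This paper gives the T-odd GTMDs of the covariant scalar diquark model at all skewness and transverse momentum, together with their singularity at $x=\xi$. It then gives the exact evolution kernel in $\sigma$-space and the resulting one-sided fringe law. We also show that the asymmetry reported in Ref. [10] cannot occur for physical skewness.

The model and its T-odd phases are described in Sec. II, and the GTMDs in Sec. III. Section IV treats $\sigma$-space, Sec. V adds the transverse impact parameter, and Sec. VI concludes. The graphs near $x=\xi$ are analyzed in the Appendix.

## II. T-ODD SECTOR OF THE COVARIANT QUARK-DIQUARK MODEL

The proton, of mass $M$, has a pointlike coupling $g$ to a quark of mass $m>0$ and a color-antitriplet scalar diquark of mass $m_D$. We assume $M<m+m_D$. This is the model from which the phases of Ref. [10] originate [11,12]. As a matrix in quark and proton helicity, its wave function is
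$$
\psi(x,\mathbf p)=g\sqrt{1-x}\,\frac{V}{D},\qquad V=h+i\,\mathbf p\times\boldsymbol\Sigma,\qquad D=\mathbf p^2+B, \tag{1}
$$
with $h=m+xM$ and $B=(1-x)m^2+xm_D^2-x(1-x)M^2$. Bold symbols are transverse vectors, $\Sigma^j$ are the Pauli matrices, and $\mathbf a\times\mathbf b=a^1b^2-a^2b^1$. We use $a^2=2a^+a^--\mathbf a^2$, choose the frame $2P^+=1$, and quote plus momenta as fractions of $P^+$.

Consider the operator $\bar\psi(z_1)\Gamma\,\mathcal W_\eta\,\psi(z_2)$ at light-front time $\tau=0$. The staple $\mathcal W_\eta$ runs to $z^-=\eta\infty$, with $\eta=+1$ as in semi-inclusive deep inelastic scattering and $\eta=-1$ as in Drell-Yan. We work in Feynman gauge with a small gluon mass $\lambda$ and a rapidity regulator $\delta$. The soft factor does not depend on $\eta$. At $O(\alpha_s)$, therefore, only graphs with one gluon end on the link can be T-odd.

A gluon emitted by the link with plus fraction $l$ carries the factor
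$$
\frac1{l+i\eta\delta}=\frac{l}{l^2+\delta^2}-\frac{i\eta\,\delta}{l^2+\delta^2}. \tag{2}
$$
As $\delta\to0$, the odd term gives $-i\pi\eta$ times the mean of the two limits $l\to0^\pm$ of the remaining integrand. With $\Lambda=\mathbf l^2+\lambda^2$, the gluon propagator in light-front time is
$$
\int\frac{dl^-}{2\pi}\frac{i\,e^{-il^-\tau}}{l\,l^--\Lambda+i0}
=\frac{\theta(l\tau)}{|l|}e^{-i\Lambda\tau/l}
\;\xrightarrow{\,l\to0^\pm\,}\;\frac{\delta(\tau\mp0)}{i\Lambda}. \tag{3}
$$
The gluon couples to the plus component of the color current. Instantaneous quark terms drop out because $\gamma^+\gamma^+=0$. For $x\ne\pm\xi$, the two limits thus measure the color charges present just after and just before $\tau=0$.

The odd part of the link at $\mathbf z_2$ is $-\tfrac i2\eta g_s\int_{-\infty}^\infty dz^-A^+$. A charge $Q$ at distance $r$ produces $\int dz^-A^+=g_sQK(r)/2\pi$, where $K(r)=K_0(\lambda r)$. Hence the T-odd correlator is the tree correlator multiplied, in transverse position space, by
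$$
\Phi=-i\eta\nu\sum_j\bar Q_j\,[K(\mathbf z_2-\mathbf y_j)-K(\mathbf z_1-\mathbf y_j)],\qquad \nu=C_F\alpha_s . \tag{4}
$$
Here $Q=1$ for a quark and $Q=-1$ for an antiquark or diquark. The weight $\bar Q_j$ is the mean of the charges at $\mathbf y_j$ before and after $\tau=0$. In forward kinematics this Coulomb form is known [17,18].

For $|\xi|<x$, the diquark at $\mathbf y$ is present throughout. The quark is at $\mathbf z_2$ before and at $\mathbf z_1$ after, and its two contributions cancel. For $\xi>x$, both proton vertices precede $\tau=0$, so there is no diquark. A quark at $\mathbf z_2$ and an antiquark at $\mathbf z_1$ are present before, nothing colored is present after, and the two contributions add. Thus
$$
\Phi=\begin{cases}
i\eta\nu\,[K(\mathbf z_2-\mathbf y)-K(\mathbf z_1-\mathbf y)], & |\xi|<x,\\[2pt]
-i\eta\nu\,[K(0)-K(\mathbf z_1-\mathbf z_2)], & \xi>x.
\end{cases} \tag{5}
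$$
Spectator rescattering gives nothing in the ERBL region, in line with Ref. [14]. The T-odd term there comes entirely from the active quark lines.

Both lines of Eq. (5) are finite as $\lambda\to0$. Define $L(r)=\ln(\mu^2r^2e^{2\gamma_E}/4)$. Then $K(r')-K(r'')\to\frac12[L(r'')-L(r')]$. In $2-2\epsilon$ transverse dimensions $K(0)-K(r)\to\frac12[1/\epsilon+L(r)]$, and the pole is removed in the $\overline{\rm MS}$ scheme.

Let $\mathcal L$ be the operator on functions of $\mathbf p$ that multiplies their Fourier transform by $L(r)$. Multiplication by $K_0(\lambda r)$ is convolution with $1/(2\pi\Lambda)$. With one Feynman parameter, it maps $\{1,\mathbf p\}/D$ to
$$
\frac12\int_0^1\frac{d\alpha\;\{1,\alpha\mathbf p\}}{\alpha(1-\alpha)\mathbf p^2+\alpha\lambda^2+(1-\alpha)B}.
$$
Taking $\lambda\to0$ gives
$$
\mathcal L\frac1D=-\frac{\ell_S}{D},\qquad
\mathcal L\frac{\mathbf p}D=-\frac{\mathbf p\,\ell_P}{D},\qquad
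\mathcal L\frac{\mathbf p}{D^2}=-\frac{\mathbf p\,(\ell_S-2)}{D^2}, \tag{6}
$$
where
$$
\ell_S=\ln\frac D{\mu^2}+\ln\frac DB,\qquad
\ell_P=\ln\frac D{\mu^2}-\frac{B}{\mathbf p^2}\ln\frac DB . \tag{7}
$$
The third identity in Eq. (6) follows from the first, since $\mathcal L$ commutes with $\partial/\partial\mathbf p$. The action on $1/D^2$ and $p^ip^j/D^2$ follows by differentiating in $B$ and $\mathbf p$.

## III. T-ODD GTMDS AT ALL SKEWNESS

The correlator is the helicity matrix
$$
W^{[\Gamma]}=\frac12\int\frac{dz^-d^2\mathbf z}{(2\pi)^3}\,e^{ip\cdot z}\,
\langle P''|\bar\psi(-\tfrac z2)\Gamma\,\mathcal W_\eta\,\psi(\tfrac z2)|P'\rangle\Big|_{z^+=0}, \tag{8}
$$
with soft subtraction understood [16]. We set $P=(P'+P'')/2$, $\mathbf P=0$, $\Delta=P''-P'$ and $\xi=-\Delta^+/2P^+$, and take $0<x<1$. Then
$$
-t=\frac{4\xi^2M^2+\boldsymbol\Delta^2}{1-\xi^2}. \tag{9}
$$
Primed and double-primed quantities are evaluated at
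$$
x'=\frac{x+\xi}{1+\xi},\quad \mathbf p'=\mathbf p-(1-x')\frac{\boldsymbol\Delta}2,\qquad
x''=\frac{x-\xi}{1-\xi},\quad \mathbf p''=\mathbf p+(1-x'')\frac{\boldsymbol\Delta}2 .
$$

Each of the sixteen leading-twist GTMDs has the form $X=X^e+iX^o$. Both parts are real, with $X^e$ even and $X^o$ odd in $\eta$ [3]. We define the Sivers amplitude $\mathcal S$ as the coefficient of $-i\,\mathbf p\times\boldsymbol\Sigma/M$ in $W^{[\gamma^+]}$, the other helicity-flip structure being $\boldsymbol\Delta\times\boldsymbol\Sigma$. The Boer-Mulders amplitude $\mathcal B$ is the coefficient of $-i\epsilon^{ij}p^i/M$ in $\frac12{\rm tr}\,W^{[i\sigma^{j+}\gamma_5]}$. In the basis of Ref. [3],
$$
\mathcal S=\sqrt{1-\xi^2}\,F_{1,2}+\frac{\xi\boldsymbol\Delta^2F_{1,4}}{2M^2\sqrt{1-\xi^2}},\qquad
\mathcal B=\frac{H_{1,1}}{\sqrt{1-\xi^2}}. \tag{10}
$$

### A. Model results

We first write the known tree result [3] compactly. Let $\mathcal P=1,\Sigma^3,\Sigma^j$ for $\Gamma=\gamma^+,\gamma^+\gamma_5,i\sigma^{j+}\gamma_5$. The numerator of the triangle graph is proportional to $V''^\dagger\mathcal PV'$ and does not depend on $p^-$. Taking the diquark pole for $|\xi|<x$ and the incoming-quark pole for $\xi>x$ gives
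$$
W_0=C\,\frac{V''^\dagger\mathcal PV'}{D'\,[D''-\theta(\xi-x)\,x''D'/x']},\qquad
C=\frac{g^2(1-x)}{16\pi^3\sqrt{1-\xi^2}}. \tag{11}
$$
The region $\xi<-x$ follows from $W(\xi,\boldsymbol\Delta)^\dagger=W(-\xi,-\boldsymbol\Delta)$. Note that $W_0$ is continuous at $\xi=x$.

Inserting Eq. (5), we find the complete $O(\alpha_s)$ T-odd correlator:
$$
W_{\rm odd}=-\frac{i\eta\nu}2\times\begin{cases}
C\left[\dfrac{V''^\dagger}{D''}\,\mathcal P\,\Big(\mathcal L\dfrac{V'}{D'}\Big)-\Big(\mathcal L\dfrac{V''}{D''}\Big)^{\!\dagger}\mathcal P\,\dfrac{V'}{D'}\right], & |\xi|<x,\\[10pt]
\mathcal L\,W_0, & \xi>x.
\end{cases} \tag{12}
$$
In the second line $\mathcal L$ acts on $\mathbf p$ at fixed $\boldsymbol\Delta$. Equations (6) and (12) determine all sixteen T-odd GTMDs.

The helicity-flip part of $V''^\dagger V'$ and the trace $\frac12{\rm tr}\,V''^\dagger\Sigma^jV'$ contain the same vector $h'\mathbf p''-h''\mathbf p'$. Hence $\mathcal B=\mathcal S$ in both $W_0$ and $W_{\rm odd}$. In the DGLAP region,
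$$
\mathcal S_0=\frac{CM^2(x'-x'')}{D'D''},\qquad
\mathcal S^o=\frac{\eta\nu\,CM}{2D'D''}\big[h'(\ell_S'-\ell_P'')+h''(\ell_S''-\ell_P')\big]. \tag{13}
$$
The forward limit gives
$$
f_{1T}^\perp=-\mathcal S^o=-\eta\nu\,\frac{g^2(1-x)M(m+xM)}{16\pi^3\,\mathbf p^2D}\ln\frac DB,
$$
which is the known Sivers function of the model [19]. The phases in Eqs. (27)–(29) of Ref. [10] omit the term $\ln(D/\mu^2)$ of Eq. (7). That term cancels only when $D'=D''$.

In the ERBL region, completing the square turns the bracket in Eq. (11) into $(1-x''/x')D_E$, where
$$
D_E=\Big(\mathbf p+\frac{x\boldsymbol\Delta}{2\xi}\Big)^2+B_E,\qquad B_E=m^2-\frac{\xi^2-x^2}{4\xi^2}\,t .
$$
We write $1/(D'D_E)=\int_0^1du/D_u^2$ with $D_u=uD'+(1-u)D_E=(\mathbf p-\mathbf q_u)^2+B_u$. The shift $\mathbf q_u$ is parallel to $\boldsymbol\Delta$, and
$$
B_u=uB'+(1-u)B_E+u(1-u)\frac{x'^2\boldsymbol\Delta^2}{4\xi^2}.
$$
Numerator terms along $\boldsymbol\Delta$ do not contribute to $\mathcal S$, so only the third identity in Eq. (6) is needed. The result is
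$$
\mathcal S_0=\frac{CM^2x'}{D'D_E},\qquad
\mathcal S^o=\mathcal B^o=\frac{\eta\nu}{2}\,CM^2x'\int_0^1\frac{du}{D_u^2}\left[\ln\frac{D_u^2}{\mu^2B_u}-2\right]. \tag{14}
$$
The Sivers and Boer-Mulders GTMDs are therefore of the same order in $\alpha_s$ in the two regions.

### B. The crossover $x=\xi$

Equations (13) and (14) do not join continuously in their T-odd parts. Put $k=x-\xi$. The Appendix examines all $O(\alpha_s)$ graphs, including the T-even ones, and shows that
$$
X=c+\mathcal A\,\ln(k+i\eta0)+O(k\ln^n|k|). \tag{15}
$$
The constant $c$ is the same on both sides of the crossover, and $\mathcal A$ is real and independent of $\eta$.

Since $\ln(k+i\eta0)=\ln|k|+i\pi\eta\,\theta(-k)$, the jump of the T-odd part fixes the logarithm in the T-even part:
$$
\pi\eta\,\mathcal A=X^o\big|_{\xi=x+0}-X^o\big|_{\xi=x-0}. \tag{16}
$$
By Eq. (5), $\mathcal A$ is obtained by inserting into the tree correlator the factor
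$$
-\frac\nu\pi\big[K(0)-K(\mathbf z_1-\mathbf z_2)+K(\mathbf z_2-\mathbf y)-K(\mathbf z_1-\mathbf y)\big]. \tag{17}
$$
The first two terms reproduce the crossover logarithm and phase in Eq. (14) of Ref. [15]. The last two come from the spectator and carry the same $i0$. Before renormalization the factor vanishes at $\mathbf z_1=\mathbf z_2$, as required by the continuity of GPDs.

## IV. T-ODD WIGNER DISTRIBUTIONS IN $\sigma$-SPACE

For any GTMD we define
$$
\rho_X(\sigma)=\int_{-\xi_0}^{\xi_0}\frac{d\xi}{2\pi}\,e^{i\sigma\xi}X=\rho^e_X+i\rho^o_X, \tag{18}
$$
where $\rho_X^{e,o}$ are the transforms of $X^{e,o}$. As in Ref. [10], $\rho_{\rm Siv}=-\rho^o_X$ for $X=\sqrt{1-\xi^2}F_{1,2}$, and $\rho_{\rm BM}=-\rho^o_{\mathcal B}$.

Translating the operator by $b^-$ multiplies its matrix element by $e^{i\Delta^+b^-}$, so $\sigma=-2P^+b^-$. At large $|\sigma|$, the link passes through the proton when $\eta\sigma>0$ and points away from it when $\eta\sigma<0$.

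### A. Range of skewness and reflection symmetry

At fixed $\boldsymbol\Delta$ the limit is $\xi_0=1$. At fixed $t$ and fixed direction of $\boldsymbol\Delta$, Eq. (9) and $\boldsymbol\Delta^2\ge0$ give
$$
\xi_0=\sqrt{\frac{-t}{4M^2-t}}. \tag{19}
$$
In this range $X^o$ is real. For any subinterval of integration we then have $\rho^o_X(-\sigma)=\rho^o_X(\sigma)^*$. The real part and modulus of a T-odd WD are thus even in $\sigma$, whatever the angle between $\mathbf p$ and $\boldsymbol\Delta$.

The bound in Eq. (33) of Ref. [10] equals $2\xi_0/(1+\xi_0)$, which belongs to a different definition of skewness. For the values $x=0.3$ and $M=0.94$ GeV used there, the limits compare as follows.

| $-t$ (GeV$^2$) | 0.05 | 0.1 | 0.5 | 1 |
|---|---|---|---|---|
| physical $\xi_0$ | 0.118 | 0.166 | 0.352 | 0.470 |
| upper limit used in Ref. [10] | 0.211 | 0.285 | 0.3 | 0.3 |

The first two integrals extend into $\boldsymbol\Delta^2<0$. There $\mathbf p\cdot\boldsymbol\Delta$ is imaginary for parallel vectors and zero for perpendicular ones. The asymmetry was reported for exactly these two values of $t$, and only for parallel vectors. We have not repeated that numerical calculation, but the reflection property excludes such an asymmetry in the physical range. An asymmetric modulus requires the T-even and T-odd parts together.

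### B. Scale evolution

This subsection does not use the model. We take as input the evolution equation of leading-twist quark GTMDs [15,16], whose phase is of the type also found for twist-three TMDs [20]:
$$
\frac{dX}{d\ln\mu}=\Big[\Gamma_c(\alpha_s)\ln\frac{\mu^2}{\zeta Z}+\gamma_q(\alpha_s)\Big]X,\qquad
Z=1-\frac{(\xi-i\eta0)^2}{x^2}. \tag{20}
$$
Explicitly, $\ln Z=\ln|1-\xi^2/x^2|+i\pi\eta\,{\rm sgn}(\xi)\,\theta(|\xi|-x)$. The cusp anomalous dimension is $\Gamma_c=C_F\alpha_s/\pi+\dots$, and $\gamma_q$ is real. Our Eq. (14) gives $d\mathcal S^o/d\ln\mu=-\eta\nu\,\mathcal S_0$, which confirms the sign and size of the phase at one loop.

We hold the rapidity scale $\zeta$ independent of $\xi$, so that one and the same operator appears throughout Eq. (18). Evolution in $\zeta$ acts only on the transverse momentum and commutes with what follows. The solution of Eq. (20) is $X(\mu)=NZ^{-a}X(\mu_0)$, with
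$$
a=\int_{\mu_0}^\mu\frac{d\bar\mu}{\bar\mu}\,\Gamma_c,\qquad
N=\exp\int_{\mu_0}^\mu\frac{d\bar\mu}{\bar\mu}\Big[\Gamma_c\ln\frac{\bar\mu^2}\zeta+\gamma_q\Big]. \tag{21}
$$
At one loop with three flavors, $a=\frac8{27}\ln[\alpha_s(\mu_0)/\alpha_s(\mu)]$.

For $a>0$ define
$$
R_a(w)=\frac{\sqrt\pi\,x}{\Gamma(a)}\Big(\frac{xw}2\Big)^{a-1/2}J_{a-1/2}(xw). \tag{22}
$$
Its Laplace transform is $\int_0^\infty dw\,e^{-\beta w}R_a(w)=(1+\beta^2/x^2)^{-a}$ for ${\rm Re}\,\beta>0$ (Ref. [21], 6.623.1). At $\beta=\epsilon+i\eta\xi$ this tends to $Z^{-a}$ as $\epsilon\to0^+$. Its modulus is at most $|Z|^{-a}$, because $|\epsilon+i(\eta\xi\pm x)|\ge|\eta\xi\pm x|$.

We insert this representation in Eq. (18), exchange the integrals at $\epsilon>0$, and use dominated convergence. Whenever $X(\mu)$ is integrable in $\xi$,
$$
\boxed{\;\rho_X(\sigma;\mu)=N\lim_{\epsilon\to0^+}\int_0^\infty dw\,e^{-\epsilon w}R_a(w)\,\rho_X(\sigma-\eta w;\mu_0).\;} \tag{23}
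$$
Evolution carries the distribution only toward larger $\eta\sigma$. The kernel is the same for all polarizations, and higher orders in Eq. (20) change only $a$ and $N$. One-sided kernels for fields attached to a semi-infinite link also occur in coordinate-space rapidity evolution [22].

If the input is restricted to the DGLAP region, $Z^{-a}$ is real on its support, and the direction of the kernel has no effect. The ERBL region is therefore essential for what follows.

### C. One-sided diffraction

Take $0<a<1$ and $x<\xi_0$. Assume that $X(\mu_0)$ has bounded variation away from the crossovers $\xi=sx$, $s=\pm1$. Near them put $\xi=s(x+u)$, and first suppose that
$$
X(\mu_0)=c^D_s\,\theta(-u)+c^E_s\,\theta(u)+r_s(u). \tag{24}
$$
We require $r_s=O(|u|^\gamma)$ and $dr_s/du=O(|u|^{\gamma-1})$ for some $\gamma>0$. Without loss of generality $\gamma<a$.

Isolate the crossovers with smooth cutoffs. The rest of the range contributes $O(1/|\sigma|)$. Near a crossover,
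$$
Z^{-a}=\Big(\frac{x}{2|u|}\Big)^a e^{-i\pi\eta sa\,\theta(u)}\,[1+O(u)].
$$
The remainder terms are $O(|u|^{\gamma-a})$, with derivative $O(|u|^{\gamma-a-1})$. We split their integral at $|u|=1/|\sigma|$ and integrate the outer part once by parts. Both parts are $O(|\sigma|^{a-1-\gamma})$.

For the leading terms we use
$$
\int_0^\infty du\,u^{-a}e^{i\sigma u}=\Gamma(1-a)\,|\sigma|^{a-1}e^{i\pi\varepsilon(1-a)/2},\qquad \varepsilon={\rm sgn}\,\sigma .
$$
Adding the two sides of each crossover gives
$$
\rho_X\simeq\frac{N\,\Gamma(1-a)}{2\pi}\Big(\frac x2\Big)^a|\sigma|^{a-1}\sum_s e^{isx\sigma-i\pi s\varepsilon(1-a)/2}\Big[c_s^D-c_s^E\,e^{-i\pi sa(\eta+\varepsilon)}\Big]. \tag{25}
$$
Now let $c_s^D=c_s^E=c_s$. For $\eta\sigma<0$ the bracket vanishes, so the DGLAP and ERBL contributions cancel. For $\eta\sigma>0$ it equals $2is\eta\,c_s\,e^{-i\pi s\eta a}\sin\pi a$.

An additional input term $\mathcal A_s\ln Z$ is included through $Z^{-a}\ln Z=-\partial_aZ^{-a}$, with the same remainder estimate. Consider, then, an input of the form
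$$
X(\mu_0)=c_s+\mathcal A_s\ln Z+r_s(u). \tag{26}
$$
Using $\Gamma(1-a)\sin\pi a=\pi/\Gamma(a)$, we obtain
$$
\boxed{\;\rho_X(\sigma;\mu)=N\,\theta(\eta\sigma)\sum_{s=\pm1}(c_s-\mathcal A_s\partial_a)\left[\frac{(x/2)^a\,|\sigma|^{a-1}}{\Gamma(a)}\,e^{is(x\sigma-\pi\eta a/2)}\right]+O(|\sigma|^{a-1-\gamma}).\;} \tag{27}
$$
The leading fringes have period $2\pi/x$ and appear only where the link passes through the proton. At fixed $t$, the condition $x<\xi_0$ means $-t>4M^2x^2/(1-x^2)$, or $-t>0.35$ GeV$^2$ at $x=0.3$.

By Eq. (15) and hermiticity, the model satisfies Eq. (26) through $O(\alpha_s)$. Even without resummation, its crossovers contribute the one-sided tail $-\theta(\eta\sigma)\sum_s\mathcal A_se^{isx\sigma}/|\sigma|$.

In QCD, Eq. (26) holds at small $|\mathbf z|$ for leading-order matching at $\mu_0=2e^{-\gamma_E}/|\mathbf z|$ [15], given the usual continuity of GPDs with power-law corrections. For the GTMDs that match onto twist-two GPDs, the $c_s$ are then the GPDs at $\xi=\pm x$.

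Equation (27) says that $\rho^e_X+i\rho^o_X$ has no leading term for $\eta\sigma<0$. Applied to the reversed link, it says that $\rho^e_X-i\rho^o_X$ has none for $\eta\sigma>0$. Therefore
$$
i\rho^o_X(\sigma)={\rm sgn}(\eta\sigma)\,\rho^e_X(\sigma)+O(|\sigma|^{a-1-\gamma}). \tag{28}
$$
In the far fringes, the T-odd distribution is not suppressed by $\alpha_s$ relative to the T-even one.

As an explicit case, take the tree input at $\boldsymbol\Delta=0$. By Eq. (14) it vanishes as $(1-\xi^2)^{1/2}$ at the ends of the range. It is odd in $\xi$, so $c_s=sc$. Equation (27) gives
$$
\rho_{\rm Siv}=\rho_{\rm BM}\simeq-\eta\,\frac{Nc}{\Gamma(a)}\Big(\frac x2\Big)^a|\sigma|^{a-1}\sin\Big(x|\sigma|-\frac{\pi a}2\Big), \tag{29}
$$
with
$$
c=\frac{g^2M^2x\sqrt{1-x}}{8\pi^3(1+x)^{3/2}\,(\mathbf p^2+m^2)\,\big[\mathbf p^2+B\big(\tfrac{2x}{1+x}\big)\big]}.
$$
This is even in $\sigma$, as Sec. IV A requires. It cancels the T-even fringes on one side and doubles them on the other.

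## V. DEPENDENCE ON THE TRANSVERSE IMPACT PARAMETER

The six-dimensional WD follows from a further Fourier transform of $W^{[\Gamma]}$ in $\boldsymbol\Delta$ [7], or in $\boldsymbol\Delta/(1-\xi^2)$ [10]. It is real for a fixed proton spin state. Since $Z$ does not depend on $\boldsymbol\Delta$, Eq. (23) holds at every $(x,\mathbf p,\mathbf b)$.

Suppose the transformed input satisfies the conditions of Sec. IV C, with $\mathcal A_s=0$ in Eq. (26). Hermiticity gives $c_-=c_+^*$, and so
$$
\rho(x,\sigma,\mathbf p,\mathbf b)\simeq\theta(\eta\sigma)\,\frac{2N|c_+|}{\Gamma(a)}\Big(\frac x2\Big)^a|\sigma|^{a-1}\cos\Big(x\sigma-\frac{\pi\eta a}2+\arg c_+\Big). \tag{30}
$$
Spin, flavor and transverse structure enter only through $c_+(x,\mathbf p,\mathbf b)$. The five-dimensional WD corresponds to $\xi=0$, where $Z=1$, and does not show this effect.

## VI. CONCLUSIONS

We have extended the T-odd GTMDs and their longitudinal WDs to the full range of skewness and to arbitrary scale. In the covariant scalar diquark model, the ERBL region carries an $O(\alpha_s)$ T-odd term from the active quark lines. The resulting jump at $x=\xi$ combines with the T-even logarithm into $\ln(x-\xi+i\eta0)$. QCD evolution acts in $\sigma$-space through the one-sided kernel of Eq. (23). Together these results confine the leading diffraction fringes to one side of the proton, and that side reverses with the gauge link.

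The kernel relies only on the published evolution equation. The fringe law also needs the crossover condition (26). We have established that condition in the model through $O(\alpha_s)$, but not nonperturbatively in QCD. If the input has an additional jump, Eq. (25) gives the fringes on both sides.

The results concern the operator-defined distribution at a $\xi$-independent rapidity scale. The point $x=\xi$ lies outside the factorization region of the double Drell-Yan process [15], so we do not claim that the asymptotic fringes are directly measurable there.

## APPENDIX: THE $O(\alpha_s)$ GRAPHS NEAR $x=\xi$

We derive Eq. (15) at fixed $\lambda>0$. The coefficient (17) has a finite limit as $\lambda\to0$. Single-gluon exchange with a closed quark-diquark loop vanishes by color.

### Graphs with a gluon on the link

Each of these six graphs has the form $\int dl\,G/(l+i\eta\delta)$, followed by a transverse integral. Let $b$ be the plus fraction of the quark leaving $\bar\psi$. Then $b=k$ if the gluon comes from the link at $z_2$, and $b=k-l$ if it comes from the link at $z_1$.

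The numerators are polynomial in plus and transverse momenta. A line of plus fraction $q$ and on-shell minus momentum $E_q$ propagates as $\theta(q\tau)e^{-iE_q\tau}/|q|$. No physical energy denominator vanishes, because the proton is stable and $t\le0$.

*(i) The gluon ends on the diquark at time $\tau$.* Let $q'$ denote the incoming quark, and $s',s''$ the diquark before and after the vertex. Put $\omega'=P'^--E_{q'}-E_{s'}$ and $\omega''=P''^--E_b-E_{s''}$. Integrating over the times of the two proton vertices gives, up to smooth factors,
$$
e^{-iE_{s'}\tau-i\omega'\min(0,\tau)}\quad\text{and}\quad
\frac{e^{iE_{s''}\tau}}{b\,\omega''}\Big[\theta(-\tau)+{\rm sgn}(b)\,\theta(b\tau)\,e^{i\omega''\tau}\Big].
$$
The quantity $d=-b\,\omega''$ is smooth and positive near $b=0$. Integrating over $\tau$ with Eq. (3) yields
$$
G\propto\frac1d\left[\frac{\theta(-l)}{\tilde\Lambda}+\frac{{\rm sgn}(l)\,\theta(lb)}{\tilde\Lambda+d\,l/b}\right],\qquad
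\tilde\Lambda=\Lambda+l\,[E_{s'}-E_{s''}+\theta(-l)\,\omega'] . \tag{A1}
$$

*(ii) The gluon ends on the outgoing quark.* The lines $b$ and $l$ merge into a line $q=b+l$. They span the same time interval, so $lb>0$. The $\gamma^+$ vertex supplies a factor $b$. The tree integrand is then multiplied by
$$
\frac{{\rm sgn}(l)\,\theta(lb)}{\Lambda+d\,l/b-l\,q^-},\qquad d=bE_b>0 . \tag{A2}
$$
The pole in $q^-$ lies on the same side as that of the propagator of $q$. We can therefore take the same residue as in Eq. (11), at which $q^-$ stays bounded as $q\to0$.

*(iii) The gluon ends on the incoming quark.* This line has positive plus momentum, so only $l<0$ contributes near $l=0$. Close the contour on the side of the diquark pole. The outgoing-quark pole then contributes only for $b<0$. Near the origin its residue is proportional to $b/(\Lambda+d\,l/b)$, which vanishes at $b=0$ and has bounded gradient.

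In all three cases, near $l=k=0$,
$$
G=\theta(-l)\,f_1+{\rm sgn}(l)\,\theta(lb)\,\frac{f_2}{\tilde\Lambda+d\,l/b}. \tag{A3}
$$
The functions $f_1,f_2,\tilde\Lambda,d$ are Lipschitz and independent of $\eta$, and $\tilde\Lambda,d>0$. Away from this point the $l$ integral is Lipschitz in $k$. The first term gives a result continuous at $k=0$, with corrections $O(k\ln|k|)$.

In the second term set $l=vk$. For either sign of $k$, the range is $0<v<\infty$ when $b=k$, and $0<v<1$ when $b=k-l$. Up to $O(k\ln|k|)$, the integral as $\delta\to0$ is
$$
\int\frac{dv\;H(v)}{v+i\eta\delta/k}=H(0)\Big[\ln(k+i\eta0)-\ln\delta-\frac{i\pi\eta}2\Big]+{\rm const}. \tag{A4}
$$
Here $H=f_2/(\Lambda+d\,v)$ or $H=f_2/[\Lambda+d\,v/(1-v)]$, with $f_2$ and $d$ evaluated at the origin. Neither $H$ nor the constant depends on the sign of $k$. The soft factor removes $\ln\delta$ and adds a multiple of the continuous tree result. The four graphs of types (i) and (ii) correspond to the four terms of Eq. (17).

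### Graphs without a gluon on the link

Let $\kappa$ be the minus momentum of the quark leaving $\bar\psi$, and $m_\perp$ its transverse mass. These graphs have the form
$$
\int d\kappa\,\frac{\mathcal M(k,\kappa)}{k\kappa-m_\perp^2+i0}. \tag{A5}
$$
There is no pinch at finite $\kappa$, so nonanalytic behavior at $k=0$ comes only from large $|\kappa|$. The matrix $\Gamma$ removes $\kappa$ from the numerators of the two adjacent quark propagators.

In the self-energy and vertex graphs, $\mathcal M$ contains the incoming-quark and diquark propagators, each $O(1/\kappa)$. The one-loop insertions add only powers of $\ln|\kappa|$.

In the remaining graph the gluon joins the two quark lines, and $\mathcal M$ is the incoming-quark propagator times a box. The Feynman-parameter denominator of the box is
$$
\mathcal D_0-\alpha_g\kappa\,\big[\alpha'(x+\xi)+\alpha''k-\alpha_D(1-x)\big]-i0,
$$
where $\mathcal D_0$ does not depend on $\kappa$. The parameters $\alpha_g,\alpha',\alpha'',\alpha_D$ belong to the gluon, the two quarks and the diquark. The numerator depends on $\kappa$ only through $\alpha_g\kappa$, and at most quadratically. The quadratic term contains $\gamma^+(\gamma\cdot k''+m)\Gamma\propto k\,\Gamma$, where $k''=p+\Delta/2$. Integration over the parameters therefore gives $O(1/\kappa)+O(k)$ for the box, up to logarithms.

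In every case $\mathcal M=O(1/\kappa^2)+O(k/\kappa)$, up to logarithms. The propagator in Eq. (A5) changes behavior at $|\kappa|\sim1/|k|$, so the nonanalytic part is $O(k\ln^n|k|)$. These graphs contribute only to $c$ and to the remainder. Together with Eq. (A4), this gives Eq. (15).

## REFERENCES

[1] X. Ji, Phys. Rev. Lett. **91**, 062001 (2003).

[2] C. Lorcé and B. Pasquini, Phys. Rev. D **84**, 014015 (2011).

[3] S. Meissner, A. Metz and M. Schlegel, JHEP **08**, 056 (2009).

[4] S. J. Brodsky, D. Chakrabarti, A. Harindranath, A. Mukherjee and J. P. Vary, Phys. Lett. B **641**, 440 (2006).

[5] G. A. Miller and S. J. Brodsky, Phys. Rev. C **102**, 022201 (2020).

[6] T. Maji, C. Mondal and D. Kang, arXiv:2202.08635.

[7] Y. Han, T. Liu and B.-Q. Ma, arXiv:2202.10359.

[8] Y. Yang, T. Liu and B.-Q. Ma, arXiv:2505.06615.

[9] Sonia, T. Maji and H. Kumar, arXiv:2603.24694.

[10] T. Maji, arXiv:2408.03600.

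[11] S. J. Brodsky, D. S. Hwang and I. Schmidt, Phys. Lett. B **530**, 99 (2002).

[12] D. S. Hwang, arXiv:1003.0867.

[13] S. Bhattacharya, A. Metz and J. Zhou, Phys. Lett. B **771**, 396 (2017).

[14] X. Luo and H. Sun, arXiv:2005.09832.

[15] V. Bertone, M. G. Echevarria, O. del Rio and S. Rodini, arXiv:2502.07576.

[16] M. G. Echevarria *et al.*, Phys. Lett. B **759**, 336 (2016).

[17] M. Burkardt, Phys. Rev. D **69**, 057501 (2004).

[18] S. J. Brodsky, B. Pasquini, B.-W. Xiao and F. Yuan, Phys. Lett. B **687**, 327 (2010).

[19] S. Meissner, A. Metz and K. Goeke, Phys. Rev. D **76**, 034002 (2007).

[20] S. Rodini and A. Vladimirov, JHEP **08**, 031 (2022).

[21] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products* (Academic Press).

[22] I. Balitsky and G. A. Chirilli, Phys. Rev. D **100**, 051504 (2019).
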